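\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\emov}{\epsilon_{\mathrm{mov}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[Boundedness for large Seshadri constants]{A simple proof of boundedness for Fano varieties with large Seshadri constants}
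\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45 (primary), 14C20, 14G17 (secondary)}

\begin{document}

\begin{abstract}
We give simpler proofs of Zhuang's weak and birational boundedness theorems for varieties whose anticanonical divisors have large Seshadri constants. The volume bound is obtained from the local formula for the trace of Frobenius by a division with remainder. It needs no vanishing theorem and no resolution of singularities, and it also holds in positive characteristic. The same formula gives the characterization of projective space by Seshadri constants. Birational boundedness then follows from the minimal model program and an \'etale covering argument.
\end{abstract}

\maketitle

\section{Introduction}

Varieties are normal, projective and of positive dimension. The ground field is $\bC$ unless we say otherwise.

The local positivity of a divisor can be measured by the jets that the sections of its multiples generate.

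\begin{defn}
Let $D$ be a Weil divisor on a variety $X$, let $x\in X$ be a smooth point and let $r\ge0$ be an integer. We say that $D$ \emph{generates $r$-jets} at $x$ if
\[
H^0(X,D)\to \cO_X(D)\otimes\cO_X/\mathfrak m_x^{r+1}
\]
is onto. Write $s(D,x)$ for the largest such $r$, or $-1$ if there is none. The \emph{moving Seshadri constants} of $D$ are
\[
\emov(D,x)=\limsup_{j\to\infty}\frac{s(jD,x)}{j},\qquad \emov(D)=\sup_x\emov(D,x).
\]
\end{defn}

For ample $D$ these are Demailly's Seshadri constants $\epsilon(D,x)$ and $\epsilon(D)$, see \cite[Theorem 5.1.17]{laz}. Bauer and Szemberg \cite{bs} showed that $\bP^n$ is the only smooth Fano $n$-fold with $\epsilon(-K_X)>n$, and Liu and Zhuang \cite{lz} extended this to klt singularities. Zhuang \cite{zhuang} then found that the weaker inequality $\emov(-K_X)>n-1$ already leads to boundedness, whatever the singularities. Our aim is to simplify the proof of this result. It has two parts, the first of which is weak boundedness.

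\begin{thm}[{cf.\ \cite[Theorems 1.4 and 3.6]{zhuang}}]\label{thm:vol}
Let $\epsilon>0$. Every $n$-dimensional variety $X$ with $\emov(-K_X)>n-1+\epsilon$ satisfies
\[
\vol(-K_X)\le M(n,\epsilon):=n!\left(2+\frac{2(n-1)}{\epsilon}\right)^n.
\]
\end{thm}

For $\epsilon\le1$ we have $M(n,\epsilon)\le 2n^{2n}/\epsilon^n$, so this recovers the order of magnitude obtained in \cite{zhuang}. The second part gives birational boundedness, because terminal Fano $n$-folds are bounded \cite{birkar}.

\begin{thm}[{\cite[Theorems 1.5 and 3.7]{zhuang}}]\label{thm:bir}
Every $n$-dimensional variety $X$ with $\emov(-K_X)>n-1$ has a terminal Fano birational model $Y$ with $\epsilon(-K_Y)\ge\emov(-K_X)$. Hence $X$ is rationally connected.
\end{thm}

These are the general forms of Zhuang's theorems. The versions for a nef divisor $L=-(K_X+D)$ with $D\ge0$, in which $\epsilon(L)$ and $(L^n)$ replace $\emov(-K_X)$ and $\vol(-K_X)$, are special cases by Lemma \ref{lem:pair}. Theorem \ref{thm:bir} relies on the following characterization of $\bP^n$, so we give a new proof of that too.

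\begin{thm}[{\cite[Theorem 1.7]{zhuang}}]\label{thm:Pn}
The only $n$-dimensional variety $X$ with $\emov(-K_X)>n$ is $\bP^n$.
\end{thm}

The original proof of Theorem \ref{thm:vol}, which is the only one we know of in arbitrary dimension, combines three singular divisors into a boundary with disconnected non-klt locus. It then applies the Koll\'ar--Shokurov connectedness theorem, and so rests on resolution of singularities and Kawamata--Viehweg vanishing.

We look instead at Taylor series at a single smooth point. In characteristic $p$, with $q$ a power of $p$, the trace of Frobenius sends a section of $(1-q)K_X$ to a global function, that is, to a constant. Such a section therefore cannot begin with a monomial like $z_1^{2q-1}z_2^{q-1}\cdots z_n^{q-1}$, whose trace is $z_1$. But if some pluri-anticanonical section began with too high a power of $z_1$, we could raise it to a power that brings the exponent of $z_1$ close to $2q-1$, and then use jets to make every exponent congruent to $-1$ modulo $q$. This takes jets of order at most about $(n-1)q$, which the hypothesis provides. So the initial exponents lie in a cube, and counting them bounds the volume.

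For Theorem \ref{thm:Pn}, the same formula computes all initial exponents of an ample divisor. This replaces the connectedness theorem, the anticanonical minimal model program and the theorem of \cite{lz}. For Theorem \ref{thm:bir} we keep Zhuang's reduction to a Mori fiber space and his use of Tsen's theorem. He shows that the base curve is rational by estimating multiplicities of base ideals, constructing a boundary that is klt along a fiber, and applying the canonical bundle formula. We only observe that a curve of positive genus has \'etale covers of large degree, which would contradict Theorem \ref{thm:vol}. The borderline cases $\epsilon(L)=n-1$ and $\emov(-K_X)=n$, also studied in \cite{zhuang}, are not discussed here.

The tools we combine are well known. The local form of the trace on $(1-p)K_X$ is the basis of the splitting criterion of Mehta and Ramanathan \cite{mr}. Musta\c t\u a and Schwede \cite{ms} and Murayama \cite{murayama} use the trace in place of vanishing theorems to generate jets. The closest earlier work is Zhuang's \cite{zhuang-p}. He proves Theorem \ref{thm:Pn} for Fano varieties in characteristic $p$ by means of global $F$-regularity. He also proves weak boundedness for threefolds when $p>5$, using the minimal model program and connectedness statements which, like our argument, come from the trace and $h^0(\cO_X)=1$. Counting sections by initial exponents is the starting point of the theory of Okounkov bodies \cite{lm}, whose relation to Seshadri constants is studied in \cite{ito}. Finally, bounding degrees of covers by bounding volumes is a familiar way of controlling fundamental groups.

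\subsection*{Outline}
In \S\ref{sec:prelim} we recall the standard facts we need. Theorem \ref{thm:vol} is proved in \S\ref{sec:vol}, Theorem \ref{thm:Pn} in \S\ref{sec:Pn} and Theorem \ref{thm:bir} in \S\ref{sec:bir}. In \S\ref{sec:ex} we give an example and extend the first two of these results to positive characteristic.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We put $\bN=\bZ_{\ge0}$, $\one=(1,\dots,1)\in\bN^n$ and $|\alpha|=\sum\alpha_i$ for $\alpha\in\bN^n$. We order $\bN^n$ first by $|\alpha|$ and then lexicographically. The volume of a divisor $D$ on an $n$-fold is $\vol(D)=\limsup_l n!\,h^0(lD)/l^n$. We do not assume that $K_X$ is $\bQ$-Cartier.

\subsection{Initial exponents}
Let $X$ be a variety over an algebraically closed field $k$. Fix a smooth point $x$ and local coordinates $z_1,\dots,z_n$ there. After trivializing $\cO_X(D)$ near $x$, a nonzero section $f$ of a Weil divisor $D$ has a Taylor series $\sum c_\alpha z^\alpha$. Its \emph{initial exponent} $\nu(f)$ is the least $\alpha$ with $c_\alpha\ne0$. This does not depend on the trivialization, and $|\nu(f)|=\ord_xf$. Set
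\[
\Gamma(D)=\{\nu(f)\mid 0\ne f\in H^0(X,D)\}.
\]
We have $\Gamma(0)=\{0\}$, since global functions are constant. The identity $\nu(fg)=\nu(f)+\nu(g)$ and Gaussian elimination give the following facts, which we use freely.
\begin{enumerate}
\item $\Gamma(D)+\Gamma(D')\subseteq\Gamma(D+D')$.
\item $\Gamma(D)$ has exactly $h^0(D)$ elements.
\item $D$ generates $r$-jets at $x$ if and only if $\Gamma(D)$ contains every $\alpha$ with $|\alpha|\le r$.
\end{enumerate}
In particular $s(D+D',x)\ge s(D,x)+s(D',x)$ when both terms on the right are nonnegative.

\subsection{The trace of Frobenius}
Suppose that $k$ has characteristic $p>0$, and let $q=p^e$. On the smooth locus $U$ of $X$, iterating the Cartier operator gives an $\cO_U$-linear map $\Tr\colon F^e_*\omega_U\to\omega_U$, where $F$ is the absolute Frobenius. With $dz=dz_1\wedge\dots\wedge dz_n$, it acts on Taylor series at $x$ by
\begin{equation}\label{eq:trace}
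\Tr\Big(\sum_\gamma c_\gamma z^\gamma\,dz\Big)=\sum_\alpha c_{q\alpha+(q-1)\one}^{1/q}\,z^\alpha\,dz;
\end{equation}
see \cite[\S1.3]{bk}.

\begin{lem}\label{lem:trace}
Let $D$ be a Weil divisor and $\alpha\in\bN^n$. If $q\alpha+(q-1)\one$ belongs to $\Gamma(qD+(1-q)K_X)$, then $\alpha\in\Gamma(D)$.
\end{lem}

\begin{proof}
Tensor $\Tr$ with $\cO_U(D-K_X)$ and take sections. As $X\setminus U$ has codimension at least two, we get a map $H^0(X,qD+(1-q)K_X)\to H^0(X,D)$, which is given by \eqref{eq:trace} in compatible trivializations. The map $\beta\mapsto q\beta+(q-1)\one$ is strictly increasing. Hence a section with initial exponent $q\alpha+(q-1)\one$ is sent to one with initial exponent $\alpha$.
\end{proof}

\subsection{Reduction modulo $p$}\label{ss:red}
Let $X$ be a complex variety such that $-mK_X$ generates $r$-jets at $x$. Choose finitely many nonzero sections of multiples of $-K_X$, including sections of $-mK_X$ with all initial exponents $|\alpha|\le r$. These sections, together with $X$, $x$ and the $z_i$, are defined over a finitely generated subring $A\subseteq\bC$. After inverting an element of $A$, the model $\cX\to\Spec A$ is flat and projective with geometrically integral and geometrically normal fibers \cite[\S\S8--9]{ega}, and it is smooth along $x$ with coordinates $z_i$. We also invert $m$ and the initial coefficients of the chosen sections.

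A geometric closed fiber of $\cX$ is then a variety in some characteristic $p\nmid m$ on which the chosen sections keep their initial exponents. In particular $-mK$ still generates $r$-jets at $x$. Since $p\nmid m$, there are arbitrarily large powers $q$ of $p$ with $q\equiv1\pmod m$.

\subsection{The moving Seshadri constant}\label{ss:mov}
Generation of $r$-jets by a fixed divisor is an open condition on the smooth locus. Together with the superadditivity of $s(\cdot,x)$, this shows that $\emov(D)$, if positive, is the supremum of the ratios $r/m$ for which $mD$ generates $r$-jets at a general point. The next lemma serves only to recover the statements for pairs.

\begin{lem}\label{lem:pair}
Let $D\ge0$ be a $\bQ$-divisor such that $L=-(K_X+D)$ is $\bQ$-Cartier and nef, with $\epsilon(L)>0$. Then $\vol(-K_X)\ge(L^n)$ and $\emov(-K_X)\ge\epsilon(L)$.
\end{lem}

\begin{proof}
We have $\vol(-K_X)\ge\vol(L)=(L^n)\ge\epsilon(L)^n>0$. Thus $L\sim_\bQ H+E$ with $H$ ample and $E\ge0$. For rational $0<\delta<1$, the divisor $L_\delta=(1-\delta)L+\delta H$ is ample and $-K_X\sim_\bQ L_\delta+\delta E+D$. A very general point $x$ lies outside $D+E$ and computes $\epsilon(L)$. So $\emov(-K_X,x)\ge\epsilon(L_\delta,x)\ge(1-\delta)\epsilon(L)$, and we let $\delta\to0$.
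\end{proof}

\section{Weak boundedness}\label{sec:vol}

\begin{prop}\label{prop:cube}
Suppose that $-mK_X$ generates $r$-jets at $x$, where $m\ge1$ and $\lambda=r/m>n-1$. Then for all $l\ge1$ and $\alpha\in\Gamma(-lK_X)$ we have
\[
\alpha_i\le\frac{2\lambda l}{\lambda-n+1}\qquad(i=1,\dots,n).
\]
\end{prop}

\begin{proof}
Let $\alpha=\nu(f)$, and suppose that the inequality fails for some $i$. Then
\begin{equation}\label{eq:fail}
\lambda\left(1-\frac{2l}{\alpha_i}\right)>n-1.
\end{equation}
Replacing $f$ by $f^m$, we may assume that $m\mid l$. By \S\ref{ss:red} we may assume that the characteristic is $p\nmid m$. Let $q\equiv1\pmod m$ be a large power of $p$, and put
\[
a=\left\lfloor\frac{2q-1}{\alpha_i}\right\rfloor,\qquad b=q-1-al.
\]
Division with remainder gives $\beta\in\bN^n$ and $\gamma\in\{0,\dots,q-1\}^n$ such that
\[
a\alpha+\gamma=q\beta+(q-1)\one.
\]
Since $0\le 2q-1-a\alpha_i<\alpha_i<q$, we have $\beta_i=1$ and $\gamma_i<\alpha_i$. Therefore
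\[
|\gamma|\le(n-1)q+\alpha_i,\qquad\text{whereas}\qquad \lambda b=\lambda\left(1-\frac{2l}{\alpha_i}\right)q+O(1).
\]
By \eqref{eq:fail}, $\lambda b>|\gamma|$ for large $q$. Thus $b$ is a positive multiple of $m$, the divisor $-bK_X$ generates $\lambda b$-jets, and $\gamma\in\Gamma(-bK_X)$. Adding $a\alpha\in\Gamma(-alK_X)$, we get
\[
q\beta+(q-1)\one\in\Gamma((1-q)K_X).
\]
Lemma \ref{lem:trace} now gives $\beta\in\Gamma(0)=\{0\}$, which contradicts $\beta_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
The proposition applies with some $\lambda>n-1+\epsilon$, and
\[
\frac{2\lambda}{\lambda-n+1}\le c:=2+\frac{2(n-1)}{\epsilon}.
\]
Hence $\Gamma(-lK_X)\subseteq[0,cl]^n$, so $h^0(-lK_X)\le(cl+1)^n$ for all $l\ge1$. This gives $\vol(-K_X)\le n!\,c^n$.
\end{proof}

\section{Characterization of projective space}\label{sec:Pn}

We use the \emph{rigidity} of projective space: for a flat projective morphism of Noetherian schemes, the points of the base whose geometric fiber is $\bP^n$ form an open set \cite[Th\'eor\`eme 8.2]{groth}. The rationality argument in Step 1 below follows an idea of \cite{bs}. Step 2 is modeled on the borderline case of jet generation for adjoint bundles (cf.\ \cite[\S5.1]{laz}), and Step 3 is the usual Rees degeneration (cf.\ \cite{anderson}).

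\begin{proof}[Proof of Theorem \ref{thm:Pn}]
Choose $x$ and $m$ such that $-mK_X$ generates $\lambda m$-jets at $x$, with $\lambda>n$. By rigidity it is enough to treat a reduction of $X$ as in \S\ref{ss:red}. So we work over an algebraically closed field $k$ of characteristic $p\nmid m$. Below, $q$ is a large power of $p$ with $q\equiv1\pmod m$, and $s(D)$ stands for $s(D,x)$.

Let $H$ be very ample and let $t=\emov(H,x)$. Then $t\ge1$, and $t$ is finite because $h^0(jH)=O(j^n)$. By superadditivity,
\begin{equation}\label{eq:t}
tj-o(j)\le s(jH)\le tj.
\end{equation}
Since $\cO_X(K_X+j_0H)$ is globally generated for some $j_0$, we also have $s(K_X+jH)\ge tj-o(j)$.

\medskip
\noindent\emph{Step 1. If $j\ge1$ and $|\alpha|<tj+\lambda-n$, then $\alpha\in\Gamma(jH)$.}
For large $q$,
\[
s(qjH+(1-q)K_X)\ge(tj+\lambda)q-o(q)\ge(|\alpha|+n)q\ge|q\alpha+(q-1)\one|,
\]
so the claim follows from Lemma \ref{lem:trace}.

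Comparing with \eqref{eq:t}, we see that none of the open intervals $(tj,tj+\lambda-n)$ contains an integer. The multiples of an irrational number are dense modulo $1$, so $t$ is rational. After replacing $H$ by a multiple, we may assume that $t$ is an integer and $t\ge n$.

\medskip
\noindent\emph{Step 2. If $l\ge1$ and $\beta\in\Gamma(lH)$, then $|\beta|\le tl$.}
Suppose that $|\beta|\ge tl+1$. Put $a=\lfloor(q-1)/|\beta|\rfloor$. Both $a$ and $q-al$ grow linearly with $q$, since $l<|\beta|$. Given $\alpha\in\bN^n$ with $|\alpha|\le t-n$, the vector $\gamma=q\alpha+(q-1)\one-a\beta$ lies in $\bN^n$, and for large $q$
\[
|\gamma|\le tq-a(tl+1)=t(q-al)-a\le s(K_X+(q-al)H).
\]
Hence $q\alpha+(q-1)\one=\gamma+a\beta\in\Gamma(K_X+qH)$. Lemma \ref{lem:trace} with $D=K_X+H$ gives $\alpha\in\Gamma(K_X+H)$. Thus $s(K_X+H)\ge t-n$, and
\[
s(mH)\ge m\,s(K_X+H)+s(-mK_X)\ge m(t-n+\lambda)>tm.
\]
This contradicts \eqref{eq:t}.

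\medskip
\noindent\emph{Step 3. Degeneration to $\bP^n$.}
We now know that $\Gamma(jH)=\{\alpha\mid|\alpha|\le tj\}$ for all $j\ge0$. So if $R=\bigoplus_jH^0(X,jH)$ is filtered by $\ord_x$, its associated graded ring is $\bigoplus_jk[z_1,\dots,z_n]_{\le tj}$. This is the section ring of $\cO_{\bP^n}(t)$.

Let $\cR\subseteq R[u,u^{-1}]$ be the Rees algebra: $\cR_j$ is the $k[u]$-span of the elements $u^{-\ord_xf}f$ with $0\ne f\in R_j$. Any choice of one $f$ for each exponent in $\Gamma(jH)$ gives a $k[u]$-basis of $\cR_j$. Each such exponent is a sum of $j$ elements of $\Gamma(H)$, so $\cR_1$ generates $\cR$. Therefore $\Proj\cR\to\bA^1$ is flat and projective. Its fiber over $0$ is $\bP^n$ and its other closed fibers are $X$. By rigidity, $X\cong\bP^n$.
\end{proof}

\section{Birational boundedness}\label{sec:bir}

As in \cite{zhuang}, we need two facts from the minimal model program.
\begin{enumerate}
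\item[(a)] Every variety $X$ admits a projective birational morphism $\phi\colon X_1\to X$ with $X_1$ terminal and $\bQ$-factorial and $K_{X_1}$ nef over $X$. (Apply \cite[Theorem 1.2]{bchm} to a resolution.)
\item[(b)] If $X_1$ is terminal and $\bQ$-factorial and $K_{X_1}$ is not pseudo-effective, then there is a birational map $X_1\dashrightarrow W$, whose inverse contracts no divisor, onto a Mori fiber space $g\colon W\to Z$ \cite[Corollary 1.3.3]{bchm}. Here $W$ is terminal and $\bQ$-factorial, $Z$ is normal of smaller dimension (possibly a point), $g$ has connected fibers, and $-K_W$ is $g$-ample.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:bir}]
Take $\phi\colon X_1\to X$ as in (a), with $\phi_*K_{X_1}=K_X$. Let $m\ge1$ and let $h$ be a nonzero rational function with $\operatorname{div}_X(h)-mK_X\ge0$. Put $B=\operatorname{div}_{X_1}(h)-mK_{X_1}$. Then $-B$ is $\phi$-nef and $\phi_*B\ge0$, so $B\ge0$ by the negativity lemma \cite[Lemma 3.39]{km}. In other words, $H^0(X,-mK_X)\subseteq H^0(X_1,-mK_{X_1})$. In particular $-K_{X_1}$ is big, and (b) gives $g\colon W\to Z$. Pushing sections forward, we get $H^0(X,-mK_X)\subseteq H^0(W,-mK_W)$ for all $m\ge1$. By \S\ref{ss:mov},
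\[
\emov(-K_W)\ge\emov(-K_X)>n-1.
\]
If $Z$ is a point, take $Y=W$.

Otherwise a general fiber $G$ of $g$ is a normal variety of dimension $d$, with $1\le d\le n-1$. Suppose that $-mK_W$ generates $r$-jets at a general point, where $r/m>n-1$. By restriction and adjunction, so does $-mK_G$. Theorem \ref{thm:Pn} gives $G\cong\bP^d$, and then $n-1<r/m\le d+1$. It follows that $d=n-1$, that $Z$ is a smooth curve, and that $\emov(-K_W)\le n$.

Assume that $Z$ has positive genus. Then it has a connected \'etale cover $Z'\to Z$ of any degree $N$. As $g$ has connected fibers, $W'=W\times_ZZ'$ is a connected \'etale cover of $W$, hence a normal variety, and $K_{W'}$ is the pullback of $K_W$. \'Etale pullback preserves generation of jets, and finite pullback multiplies volumes by the degree \cite[Proposition 2.9]{kuronya}. Thus
\[
\emov(-K_{W'})\ge\emov(-K_W)>n-1,\qquad \vol(-K_{W'})=N\vol(-K_W).
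\]
Since $\vol(-K_W)>0$, this contradicts Theorem \ref{thm:vol} for large $N$.

So $Z\cong\bP^1$. By rigidity the generic fiber of $g$ is a Severi--Brauer variety over $\bC(Z)$, and by Tsen's theorem it is a projective space. Hence $X$ is rational. We take $Y=\bP^n$, for which $\epsilon(-K_Y)=n+1>\emov(-K_X)$.

In both cases $X$ is rationally connected, because klt Fano varieties are \cite{zhang}.
\end{proof}

\section{Examples and further remarks}\label{sec:ex}

The weighted projective spaces of \cite[Example 1.3]{zhuang} show that Proposition \ref{prop:cube} is sharp.

\begin{expl}
Let $n\ge2$, $X=\bP(1,1,d,\dots,d)$, $x=[1:0:\dots:0]$ and $N=2+(n-1)d$. In the standard affine coordinates,
\[
\Gamma(-lK_X)=\{\alpha\in\bN^n\mid\alpha_1+d(\alpha_2+\dots+\alpha_n)\le lN\}.
\]
So $-dK_X$ generates $N$-jets, and we may take $\lambda=N/d=n-1+2/d$. The proposition then reads $\alpha_i\le lN$, and $(lN,0,\dots,0)$ gives equality.
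\end{expl}

The exponents in this example fill only a small part of the cube, and we do not claim that $M(n,\epsilon)$ is optimal. Zhuang asks whether it can be lowered to $O(n^n/\epsilon)$ \cite[Question 8.1]{zhuang}.

\begin{rem}
Theorems \ref{thm:vol} and \ref{thm:Pn} hold over any algebraically closed field of characteristic $p>0$. This extends the weak boundedness theorem of \cite{zhuang-p} to all dimensions and all primes. The proofs apply directly, without \S\ref{ss:red}, once we know that $m$ can be chosen prime to $p$.

To see this, suppose that $-mK_X$ generates $r$-jets at a general point, with $r\ge1$. Then it has sections $f_0,\dots,f_n$ such that $f_1/f_0,\dots,f_n/f_0$ are algebraically independent. Choose a divisor $E\ge0$ with $H^0(X,E-K_X)\ne0$. Each component of $E$ has dimension $n-1$, so some nonzero homogeneous polynomial in the $f_i$ vanishes on it. A product of suitable powers of these polynomials gives a nonzero section of $-bK_X-E$ for some $b\ge0$ divisible by $p$. Hence $-(b+1)K_X$ has a nonzero section, and $-(jpm+b+1)K_X$ generates $jpr$-jets at a general point for every $j\ge1$. The number $jpm+b+1$ is prime to $p$, and $jpr/(jpm+b+1)\to r/m$ as $j\to\infty$.
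\end{rem}

\end{document}
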